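\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\widetilde{F}}
\newcommand{\bk}[1]{{\langle #1\rangle}}
\newcommand{\uhd}{\mathbf{uhd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}

\title{A short proof of the structure theorem for the\\
fully residually $F$ quotients of $F*\bk{x,y}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Touikan's theorem on the cyclic JSJ decompositions of the fully residually $F$ quotients of $F*\bk{x,y}$. Counting with the Euler characteristic and the first Betti number replaces nearly all of the original case analysis. The bound on uniform hierarchical depth improves from 4 to 3.
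\end{abstract}

\tableofcontents

\section{Introduction}

The coordinate groups of irreducible systems of equations in two unknowns over a free group $F$ are the fully residually $F$ quotients of $F*\bk{x,y}$. By the work of Kharlampovich and Myasnikov \cite{KM98,KM05} and of Sela \cite{Sela}, such a group can be taken apart by repeatedly passing to the vertex groups of a JSJ decomposition. Touikan \cite{Tou} showed that with two unknowns these decompositions are small and the process is short. We prove his main theorem, with 3 in place of his depth bound 4.

\begin{thm}[The Main Theorem]\label{thm:main}
Let $G$ be a fully residually $F$ quotient of $F*\bk{x,y}$ that is freely indecomposable modulo $F$. Let $X$ be the graph underlying its cyclic JSJ decomposition modulo $F$, and let $\F$ be the vertex group containing $F$. Then:
\begin{enumerate}
\item $X$ has at most three vertices and at most two cycles, that is, $b_1(X)\leq 2$.
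\item Every vertex group other than $\F$ is free of rank 2 or free abelian.
\item $\F$ is generated by $F$ and two further elements.
\item The uniform hierarchical depth of $G$ relative to $F$ is at most 3.
\end{enumerate}
\end{thm}

The proof in \cite{Tou}, the only one we know of, is a long case analysis of folding sequences. It builds on the classification of the fully residually $F$ quotients of $F*\bk{x}$ \cite{CR}, the classification of three-generator limit groups \cite{FGMRS}, Weidmann's Nielsen method \cite{Wei}, and strict resolutions. We use none of these. Our starting point is the pair of inequalities
\[ \chi(F)-\chi(G)\leq 1,\qquad b_1(G)-b_1(F)\leq 2. \]
The vertex groups of a cyclic splitting have to share these two quantities, which leaves them very little room. Folding is needed in a single case, and there homology rules out the troublesome folds. We do not reprove the finer lists of relative presentations in \cite[\S2]{Tou}.

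\subsection{Earlier work}

Betti number counts in cyclic splittings are used in \cite{Sela} and throughout \cite{Tou}. Lemma \ref{lem:tight} adapts an argument with axes from \cite[\S7]{Tou}. The last assertion of Corollary \ref{cor:small} and the first of Lemma \ref{lem:null} also appear in \cite{Tou}, with other proofs. General bounds on depth are due to Sela \cite{Sela} and Louder \cite{Lou}.

Kochloukova \cite{Koc} proved that non-abelian limit groups have negative Euler characteristic. Lemma \ref{lem:vanish} is an algebraic form of the computation of their $L^2$-Betti numbers by Bridson and Kochloukova \cite{BK}. Lemma \ref{lem:ideal} is a variant of a torsion-freeness result of Jaikin-Zapirain \cite{JZ}; the irreducibility of $c-1$ behind it is, to our knowledge, due to Lichtman. Proposition \ref{prop:retract} is in the spirit of the rank inequality of Louder and Wilton \cite{LW}. Following generators through a folding sequence is the method of \cite{Dun,KMW}.

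All of these lemmas are proved below. Beyond standard facts, we quote only the embedding theorem of Kharlampovich and Myasnikov, the existence of the JSJ decomposition, the existence of folding sequences, and Cohn's field of fractions of $\Q F$.

\subsection{Definitions and notation}

Throughout, $F$ is a free group of finite rank $N\geq 2$, and $F_2$ is the free group of rank 2. We write $b_1$ for the rational first Betti number. To \emph{adjoin a root} to a group $L$ is to form $L*_{a=z^m}\bk{z}$ with $a\neq 1$. This changes neither $b_1$ nor $\chi$.

\subsubsection{Fully residually $F$ groups}

An \emph{$F$-homomorphism} between groups containing $F$ is one that fixes $F$ pointwise. A group $G\geq F$ is \emph{fully residually $F$} if each of its finite subsets is mapped injectively by some $F$-homomorphism $G\to F$. Such a group is torsion-free and has unique roots. Its maximal abelian subgroups are malnormal, so commutation is transitive on non-trivial elements. Any two non-commuting elements generate a copy of $F_2$.

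\begin{thm}[{\cite[Theorem 4]{KM98}}]\label{thm:tower}
A finitely generated fully residually $F$ group $F$-embeds in the last term of a chain
\[ F=\Gamma_0<\Gamma_1<\dots<\Gamma_n=\Gamma,\qquad
\Gamma_j=\Gamma_{j-1}*_{C_j}(C_j\times A_j), \]
where $C_j$ is infinite cyclic and equal to its own centralizer in $\Gamma_{j-1}$, and $A_j$ is free abelian of finite rank.
\end{thm}

Every finite subset of $\Gamma_j$ is mapped injectively by some retraction $\Gamma_j\to\Gamma_{j-1}$ sending $A_j$ into $C_j$ (see \cite{BMR}). In particular $\Gamma$ is fully residually $F$. We write $\pi_j:\Gamma\to\Gamma_j$ for the retraction killing $A_{j+1},\dots,A_n$, and $\psi_j:\Gamma_j\to A_j$ for the retraction killing $\Gamma_{j-1}$.

\begin{conv}
We fix such a chain. The letter $G$ denotes a subgroup $\bk{F,x,y}$ of $\Gamma$ that is freely indecomposable modulo $F$. The letters $L$ and $B$ denote finitely generated subgroups of $\Gamma$, and $B$ always contains $F$. Recall that when a finitely generated group splits over trivial or cyclic groups, the vertex groups are finitely generated.
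\end{conv}

\subsubsection{JSJ decompositions and uniform hierarchical depth}

By \emph{the JSJ} of $G$ we mean its cyclic JSJ decomposition modulo $F$ \cite[Proposition 2.15]{KM05}, with the conventions of \cite{Tou}: non-cyclic abelian subgroups are elliptic, and \emph{hairs}, the edges ending in a cyclic vertex group of valence one, are collapsed. As in the lists of \cite{Tou}, the splitting is taken to be reduced. We use only the following properties.
\begin{itemize}
\item[(J1)] The splitting is minimal and has infinite cyclic edge groups. The subgroup $F$ and all non-cyclic abelian subgroups are elliptic.
\item[(J2)] The group of an edge that is not a loop is proper in both adjacent vertex groups. No vertex of valence one has a cyclic group.
\item[(J3)] Each non-abelian vertex group is obtained by adjoining roots (the hairs, if any) to a non-abelian group that is either quadratically hanging, hence free, or elliptic in every splitting satisfying (J1). In the second case we call the vertex group \emph{rigid}. The group $\F$ is rigid.
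\end{itemize}
No edge, loop or otherwise, has abelian groups at both ends. Indeed, the subgroup it carries would be abelian, by malnormality of maximal abelian subgroups, contrary to (J1) or (J2).

The \emph{generalized JSJ} of a group is obtained from its Grushko decomposition by inserting the JSJs of the factors, working modulo $F$ when the group contains $F$. The \emph{uniform hierarchical depth} $\uhd$ is 0 for free, abelian and surface groups. Otherwise it is one more than the largest depth of a vertex group of the generalized JSJ. The depth \emph{relative to $F$} is given by $\uhd_F(F)=0$ and
\[ \uhd_F(B)=1+\max\{\uhd_F(\F),\uhd(H_1),\dots,\uhd(H_k)\}, \]
where $\F,H_1,\dots,H_k$ are the vertex groups of the generalized JSJ of $B\neq F$.

\section{The structure of the fully residually $F$ quotients of $F*\bk{x,y}$}

\subsection{When all the vertex groups except $\F$ are abelian}
This case, which includes that of a single vertex, is treated in Section \ref{sec:abelian}.

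\begin{prop}\label{prop:abelian}
If $\F$ is the only non-abelian vertex group of the JSJ of $G$, then $X$ has at most three vertices and $\F$ is generated by $F$ and two elements.
\end{prop}

\subsection{When there are at least two non-abelian vertex groups}
This case is treated in Section \ref{sec:nonabelian}.

\begin{prop}\label{prop:nonabelian}
Suppose the JSJ of $G$ has a non-abelian vertex group $H$ besides $\F$. Then $H\cong F_2$, and $\F$ is $F$ or $F*_{\bk{u}}(\bk{u}\times\Z)$. There is at most one more vertex, and its group is abelian.
\end{prop}

\subsection{Uniform hierarchical depth}
In Section \ref{sec:depth} we use the two propositions above to prove the third.

\begin{prop}\label{prop:depth}
$\uhd_F(G)\leq 3$.
\end{prop}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The epimorphism $G\to\pi_1(X)$ kills $F$, so $b_1(X)\leq2$. Abelian vertex groups are finitely generated and torsion-free, hence free abelian. The rest is Propositions \ref{prop:abelian}, \ref{prop:nonabelian} and \ref{prop:depth}.
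\end{proof}

\section{The Euler characteristic and the first Betti number}

\subsection{The Euler characteristic as a dimension}

\begin{thm}[{Cohn \cite[Chapter 7]{Cohn}; see also \cite{Lew}}]\label{thm:cohn}
The ring $\Q F$ embeds in a skew field $D$ with the following property. Every $p\times q$ matrix over $\Q F$ of rank $k$ over $D$ is the product of a $p\times k$ and a $k\times q$ matrix over $\Q F$.
\end{thm}

Given $\phi:L\to F$, let $D_\phi$ be $D$ with $L$ acting by left multiplication through $\phi$. Cocycles and cohomology classes with coefficients in $D_\phi$ form right vector spaces over $D$.

\begin{lem}\label{lem:vanish}
The group $L$ has a finite classifying space. There is a finite set $P_L\subset L\setminus\{1\}$ such that $H^i(L;D_\phi)=0$ for all $i\geq2$ whenever $\phi$ kills no element of $P_L$.
\end{lem}
\begin{proof}
Suppose first that $L$ is abelian and $\phi(z)\neq1$ for some $z\in L$. Multiplication by $\phi(z)-1$ is an automorphism of $D_\phi$ inducing zero on cohomology, so the cohomology vanishes in every degree.

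Now induct on $j$ for groups $L$ that embed in $\Gamma_j$. For $j=0$ they are free. For $j>0$ they split as finite graphs of groups with trivial or cyclic edge groups, in which each vertex group is abelian or embeds in $\Gamma_{j-1}$. Let $P_L$ consist of the sets given for the vertex groups and a generator of each non-trivial edge group, and apply the Mayer--Vietoris sequence.
\end{proof}

\begin{defn}
Put $d(L)=1-\chi(L)$, $\ \delta(B)=d(B)-N$ and $\beta(B)=b_1(B)-N$.
\end{defn}

Thus $d=b_1$ for free groups, $d=1$ for non-trivial abelian groups, and $d$ and $b_1$ are additive under free products. Suppose $L$ splits with infinite cyclic edge groups and with vertex groups $L_v$. The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:count}
d(L)-1=\sum_v\big(d(L_v)-1\big),\qquad
b_1(L)-1\geq\sum_v\big(b_1(L_v)-1\big).
\end{equation}

\begin{lem}\label{lem:budget}
We have $d(L)\leq b_1(L)$. Moreover $\delta(G)\leq1$ and $\beta(G)\leq2$.
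\end{lem}
\begin{proof}
Let $J$ be the matrix of Fox derivatives of a finite presentation of $L$ on $m$ generators, and let $\phi$ be as in Lemma \ref{lem:vanish}. Then $\chi(L)=\dim H^0-\dim H^1$, so
\[ d(L)=\dim_D Z^1(L;D_\phi)=m-\rk_D\phi(J). \]
Factor $\phi(J)$ as in Theorem \ref{thm:cohn} and apply the augmentation $\Q F\to\Q$. The result is the matrix of exponent sums, whose rank is $m-b_1(L)$. Hence $m-b_1(L)\leq\rk_D\phi(J)$.

The group $G$ has $N+2$ generators, so $\beta(G)\leq 2$. They are not a free basis, so the Cayley graph contains a simple closed loop. Include its label among the relators. Its Fox derivatives are the coordinates of the loop as a 1-chain, so they are not all zero. They remain so under $\phi$ if we also choose $\phi$ injective on the vertices of the loop. Then $\phi(J)\neq0$ and $d(G)\leq N+1$.
\end{proof}

\subsection{Retractions}

Let $I$ be the augmentation ideal of $\Q F$. It is a free left module of rank $N$.

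\begin{lem}\label{lem:ideal}
Let $\bk{c}$ be a maximal cyclic subgroup of $F$ and let $f\in I\setminus\Q F(c-1)$. Then some homomorphism of left modules $I\to D$ kills $c-1$ but not $f$.
\end{lem}
\begin{proof}
Otherwise the coordinates of $c-1$ and $f$ form a $2\times N$ matrix of rank one over $D$. By Theorem \ref{thm:cohn}, $c-1=hg$ and $f=h'g$ with $g\in I$ and $h,h'\in\Q F$. Moving a group element from $g$ to $h$ and $h'$, we may assume that the support of $g$ contains $1$. Let $E$ be the subgroup generated by the supports of $g$ and $h$. It contains $c$.

If $E$ is not cyclic, some non-zero $\theta:E\to\Z$ kills $c$. This makes $\Q E$ a graded domain in which $hg$ is homogeneous of degree 0. So $g$ and $h$ are homogeneous, and both have degree 0 because $1$ is in the support of $g$. Then $\theta=0$, which is absurd. Hence $E=\bk{c}$. Now $g\in I\cap\Q\bk{c}$ is a multiple of $c-1$, and therefore so is $f$, a contradiction.
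\end{proof}

\begin{prop}\label{prop:retract}
Let $L\leq\Gamma_j$ be non-abelian, with $j\geq1$. There is a retraction $r:\Gamma_j\to\Gamma_{j-1}$ such that $r(L)$ is non-abelian and
\[ d(r(L))\leq d(L),\qquad b_1(r(L))\leq b_1(L). \]
If both are equalities, then $r$ is injective on $L$.
\end{prop}
\begin{proof}
Choose $r$, sending $A_j$ into $C_j$, so that $r(L)$ is non-abelian and no element of $P_L$ is killed. Changing the complement $A_j$ of $C_j$, we may assume that $r$ kills $A_j$. Let $K=L\cap\ker r$. The second inequality is clear, and we may assume $K\neq1$.

Write a non-trivial element of $K$ as $g_0a_1g_1\cdots a_kg_k$, with $a_i\in A_j\setminus\{1\}$, $g_i\in\Gamma_{j-1}$, and $g_i\notin C_j=\bk{u}$ for $0<i<k$. Choose $\phi:\Gamma_{j-1}\to F$ that kills no element of $r(P_L)\cup P_{r(L)}\cup\{u\}$ and no $[g_i,u]$ with $0<i<k$. Let $\bk{c}$ be the centralizer of $\phi(u)$ in $F$. A map $A_j\to\bk{\tau}$ killing no $a_i$ extends $\phi$ to
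\[ \hat\phi:\Gamma_j\longrightarrow\bk{F,\tau\mid[\tau,c]=1}=M\rtimes F, \]
where $M$ is free on the conjugates of $\tau$, indexed by $\Omega=F/\bk{c}$. By Britton's lemma, $1\neq\hat\phi(K)\leq M$.

Since $H^2(r(L);D_\phi)=0$, the inflation--restriction sequence gives
\[ d(L)-d(r(L))=\dim_D\Hom_L(K,D_{\phi r}). \]
This proves the first inequality. It remains to find a non-zero equivariant homomorphism $K\to D_{\phi r}$ when $b_1(r(L))=b_1(L)$.

Let $\gamma_mM$ be the last term of the lower central series of $M$ that contains $\hat\phi(K)$. The degree $m$ part of the Magnus expansion gives a non-zero equivariant homomorphism
\[ K\longrightarrow\gamma_mM/\gamma_{m+1}M\hookrightarrow\Q[\Omega^m]. \]
If $m\geq2$, its values are Lie elements, so they are supported on non-constant tuples. The group $F$ permutes these tuples freely, because $\bk{c}$ is malnormal. Projecting to a suitable orbit gives a non-zero map $K\to\Q F\subset D$.

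If $m=1$, we use the equality of Betti numbers. It implies that every homomorphism $L\to\Z$ kills $K$, in particular the exponent sum of $\tau$. So the values lie in the submodule $I/\Q F(c-1)$ of $\Q[\Omega]$, and Lemma \ref{lem:ideal} supplies the map.
\end{proof}

\begin{cor}\label{cor:small}
If $L$ is non-abelian, then $2\leq d(L)\leq b_1(L)$, and $b_1(L)=2$ implies $L\cong F_2$. Likewise $0\leq\delta(B)\leq\beta(B)$, and $\beta(B)=0$ implies $B=F$.
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:retract} for $j=n,\dots,1$. The final image of $L$ is a non-abelian free group, and that of $B$ is $F$. With Lemma \ref{lem:budget} this gives the inequalities. In the extreme cases neither $d$ nor $b_1$ can drop, so every step is injective.
\end{proof}

In particular, all the terms in (\ref{eq:count}) are non-negative.

\section{Induced splittings}

\subsection{The trees of the centralizer extensions}

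Let $S_j$ be the Bass--Serre tree of $\Gamma_{j-1}*_{C_j}(C_j\times A_j)$, and let $o$ be the vertex fixed by $\Gamma_{j-1}$. We call the translates of $o$ \emph{large} and the other vertices \emph{small}. The \emph{level} of the large vertex $go$ is $\psi_j(g)$.

\begin{itemize}
\item[(S1)] The edges at a small vertex all have the same stabilizer, namely the kernel of $\psi_j$ on the vertex stabilizer. The neighbours of a small vertex have distinct levels, and no element of $\Gamma_j$ interchanges two of them.
\item[(S2)] Non-trivial elements fixing distinct edges at a large vertex do not commute. So the fixed set of a non-trivial element has diameter at most 2. Consequently a non-trivial element commuting with a hyperbolic element is hyperbolic with the same axis, and non-cyclic abelian subgroups are elliptic.
\item[(S3)] The group $F$ and the stabilizers of large vertices are closed under taking roots.
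\item[(S4)] The edges at $o$ that are fixed by non-trivial elements of $F$ lie in a single $F$-orbit, and their stabilizers lie in $F$.
\end{itemize}
Here (S1) holds because $g$ shifts all levels by $\psi_j(g)$ and $A_j$ is torsion-free. Property (S2) is malnormality of the maximal abelian subgroup $C_j$ of $\Gamma_{j-1}$, and (S3) holds for any retract of a group with unique roots. For (S4), let $f,f'\in F\setminus\{1\}$ fix the edges $e,ge$ at $o$. Then $gfg^{-1}$ commutes with $f'$, hence so does $\pi_0(g)f\pi_0(g)^{-1}$. By (S2), $\pi_0(g)e=ge$. The last clause follows from (S3).

If $L\leq\Gamma_j$ fixes no vertex, let $S_L$ be its minimal invariant subtree. Every vertex of $S_L$ has valence at least two. So if all edges of $S_L$ have non-trivial stabilizer in $L$, then all its large vertices have non-abelian stabilizer, by (S2). If $\psi_j(L)=0$, there are at least two $L$-orbits of large vertices in $S_L$, by (S1).

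The \emph{height} of $B$ is the least $j$ with $B\leq\Gamma_j$. If $j\geq1$, we let $B$ act on $S_j$ and put $B^-=B\cap\Gamma_{j-1}$. Since $F$ fixes only $o$, the group $B$ fixes no vertex and $S_B$ contains $o$.

\begin{lem}\label{lem:drop}
If $B$ has height $j\geq1$, then $\delta(B^-)\leq\delta(B)$. The inequality is strict if $\psi_j(B)=0$.
\end{lem}
\begin{proof}
If all edges of $S_B$ have non-trivial stabilizer, use (\ref{eq:count}) and the remarks above. Otherwise $B^-$ is a vertex group in a splitting, with infinite cyclic edge groups, of a proper free factor $B_0$ of $B$. Then $\delta(B^-)\leq\delta(B_0)<\delta(B)$.
\end{proof}

Rigidity enters the proof only through the next lemma.

\begin{lem}\label{lem:rigid}
Collapse any set of edges of the JSJ of $G$. Let $L$ be a resulting vertex group and $R\leq L$ a rigid vertex group of the JSJ. Let $\pi:G\to\Gamma_j$ be an $F$-homomorphism that is injective on $L$. If the edge groups incident to $L$ have elliptic images in $S_j$, then $\pi(R)$ fixes a large vertex.
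\end{lem}
\begin{proof}
Refine the collapsed splitting using the action of $L$ on $S_j$, and pass to the minimal subtree. The result satisfies (J1), by (S2) and because $G$ is freely indecomposable modulo $F$. So the non-abelian subgroup of $R$ given by (J3) fixes a vertex of $S_j$, necessarily a large one. By (S3), so does $R$.
\end{proof}

\subsection{Tight subgroups and null subgroups}

\begin{defn}
A group $B$ of height $j\geq 1$ is \emph{tight} if the small vertices of $S_B$ have valence two in $S_B$ and form one $B$-orbit, and $B$ contains the $\Gamma_j$-stabilizer of every edge of $S_B$. A subgroup of $\Gamma$ is \emph{null} if it is killed by every homomorphism $\Gamma\to\Z$ that kills $F$.
\end{defn}

\begin{lem}\label{lem:tight}
Let $B$ be tight of height $j$, and let $b,b'\in B$ be hyperbolic in $S_j$. If $g\in\Gamma_j$ and $gbg^{-1}$ commutes with $b'$, then $g\in B$.
\end{lem}
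\begin{proof}
The element $g$ carries the axis of $b$ to that of $b'$, and both axes lie in $S_B$. After multiplication by an element of $B$, it fixes a small vertex of $S_B$ and preserves the pair of edges of $S_B$ there. By (S1) it fixes both edges, so it lies in $B$.
\end{proof}

\begin{lem}\label{lem:null}
Let $L$ and $B$ be null.
\begin{enumerate}
\item If $L$ is abelian, it is cyclic. If $d(L)=2$, then $L\cong F_2$.
\item If $\delta(B)=0$, then $B=F$.
\item If $\delta(B)=1$ and $B$ is freely indecomposable modulo $F$, then $B$ is tight, and $S_B$ is the subdivided tree of a splitting $B=F*_{\bk{u}}H$ with $H\cong F_2$.
\end{enumerate}
\end{lem}
\begin{proof}
A null subgroup of $\Gamma_j$ is killed by $\psi_j$, since $\psi_j\pi_j$ kills $F$. So (2) follows from Lemma \ref{lem:drop}.

For (1), conjugate $L$ into $\Gamma_j$ with $j$ least. If $j=0$, then $L$ is free. Otherwise $L$ fixes no large vertex of $S_j$. It fixes no small vertex either, by (S1). So if $L$ is abelian it is cyclic, by (S2). Suppose $d(L)=2$. Some edge of $S_L$ has trivial stabilizer, for otherwise there are two non-abelian vertex groups, contrary to (\ref{eq:count}). Hence $L$ is a free product of two groups with $d=1$. These are abelian and null, hence cyclic.

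For (3), Lemma \ref{lem:drop} and (2) give $B^-=F$. By (\ref{eq:count}) there is exactly one other orbit of large vertices in $S_B$, and its group $H$ has $d(H)=2$. So $H\cong F_2$ by (1). The neighbours of a small vertex lie in distinct orbits. Thus in $S_B$ there are exactly two of them, and one is a $B$-translate of $o$. Now apply (S1) and (S4).
\end{proof}

\subsection{Subgroups of small first Betti number}

\begin{lem}\label{lem:beta1}
Suppose $\beta(B)=1$. Then $B$ is tight or is generated by $F$ and two elements. If moreover $\delta(B)=0$, then $B=F*_{\bk{u}}(\bk{u}\times\Z)$.
\end{lem}
\begin{proof}
We use (\ref{eq:count}) and Corollary \ref{cor:small} throughout. If $B$ is freely decomposable modulo $F$, then $B=F*\Z$ and $\delta(B)=1$. Assume it is not, and put $V=B^-$.

\emph{Case I: $V=F$.} By (S4), the image of $o$ has valence one in $B\backslash S_B$. So $B=F*_{\bk{u}}H$ with $H\neq\bk{u}$ and $b_1(H)\leq2$. By (S3), $u$ has no proper root in $H$. Hence either $H\cong F_2$ and $\delta(B)=1$, or $H=\bk{u}\times\Z$.

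\emph{Case II: $V\neq F$.} Then $\beta(V)=1$. The other vertices of $B\backslash S_B$ have cyclic groups, so they are small. These groups equal the incident edge groups by (S1), so these vertices have valence at least two. As $b_1(B\backslash S_B)\leq\beta(B)=1$, there is just one of them, and its valence is two. Thus
\[ B=\bk{V,s\mid scs^{-1}=c'}, \]
where $c$ and $c'$ fix edges at $o$ in different $V$-orbits. By (S2) they are not conjugate in $V$.

Every homomorphism $B\to\Z$ killing $F$ is a multiple of the exponent sum of $s$. So $V$ is null, and $\delta(B)=\delta(V)=1$ by Lemma \ref{lem:null}. If $V$ is freely decomposable modulo $F$, then $V=F*\Z$ and we are done. Otherwise $V=F*_{\bk{u}}H$ is tight, of height $i$ say. The element $\pi_i(s)$ conjugates $c$ to $c'$, so it is not in $V$. By Lemma \ref{lem:tight}, $c$ and $c'$ are elliptic in $S_i$. Hence each is conjugate in $V$ into $F$ or into $H$.

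If one of them is conjugate into $F$, then $B$ is tight by (S1) and (S4). If both are conjugate into $H$, then $B=F*_{\bk{u}}H'$ for an HNN extension $H'$ of $H$. Here $b_1(H')\leq2$, so $H'\cong F_2$.
\end{proof}

\begin{cor}\label{cor:decomposable}
Suppose $\delta(B)\leq1$, $\beta(B)\leq2$, and $B$ is freely decomposable modulo $F$. Then $B$ is one of
\[ F*\Z,\qquad F*\Z^2,\qquad \big(F*_{\bk{u}}(\bk{u}\times\Z)\big)*\Z. \]
\end{cor}
\begin{proof}
Write $B=B_0*L$ with $F\leq B_0$ and $L\neq1$. Additivity gives $\delta(B_0)=0$, $d(L)=1$ and $\beta(B_0)+b_1(L)\leq2$. Apply Corollary \ref{cor:small} and Lemma \ref{lem:beta1}.
\end{proof}

\section{When all the vertex groups except $\F$ are abelian}\label{sec:abelian}

\subsection{A folding argument}

\begin{lem}\label{lem:fold}
Suppose that $X$ is not a tree, that no non-trivial element of $F$ fixes an edge of the Bass--Serre tree $T$ of the JSJ, and that $\beta(\F)=2$. Then $\F$ is generated by $F$ and two elements.
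\end{lem}
\begin{proof}
Subdivide every edge of $T$, so that no graph below has a loop. Write $F*\bk{x,y}$ as a graph of groups on a wedge of two circles, with $F$ at the base vertex and all other groups trivial. Subdivide the circles so that its tree maps equivariantly to $T$, edges going to edges.

This map factors as a finite sequence of folds, each followed by replacing the new vertex group with its image in $G$ (\cite{BF}, \cite[Theorem 2.1]{Dun}). We obtain a sequence of graphs of groups ending with $G\backslash T$. Their vertex and edge groups $W_v,W_e$ are subgroups of stabilizers in $T$. Each step is of one of three types.
\begin{itemize}
\item[I.] Edges $e_1,e_2$ from $v$ to distinct vertices $w_1,w_2$ are identified. The new groups are $\bk{W_{e_1},W_{e_2}}$ and $\bk{W_{w_1},W_{w_2}}$, for suitable lifts to the tree.
\item[II.] For an edge $e$ from $v$ to $w$, an element of $W_v\setminus W_e$ is added to $W_e$ and to $W_w$.
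\item[III.] Two edges from $v$ to the same vertex $w$ are identified, and one element is added to $W_w$.
\end{itemize}
Call an edge or vertex \emph{trivial} if its group is. A fold of type III lowers the first Betti number of the graph by one, and the others preserve it. So there is at most one fold of type III. Until it occurs all edges are trivial, by the hypothesis on $F$.

\emph{Step 1: a lower bound on homology.} At a given stage let $m$ be the number of trivial edges, and put
\[ \Phi=m+\sum_v\big(b_1(W_v)-1\big). \]
We claim that $\Phi\geq N+1$ at every stage. This holds at the last stage, because $\beta(\F)=2$. So it suffices to show that a fold cannot increase $\Phi$ when $\Phi\leq N$.

A fold involving a trivial edge lowers $m$ by one and raises the sum by at most one. A fold of type II at a non-trivial edge adds to $W_w$ a root of one of its elements, which does not raise $b_1$. There remains type I with both edges non-trivial.

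A spanning tree rooted at the base vertex shows that $m$ is at least the number of trivial vertices. So if $\Phi\leq N$ and two vertex groups are non-abelian, one of them is $F$, by Corollary \ref{cor:small}. But $F$ meets no edge group. Hence one of $W_{w_1},W_{w_2}$ is abelian. The two intersect non-trivially, so
\[ b_1(\bk{W_{w_1},W_{w_2}})\leq b_1(W_{w_1})+b_1(W_{w_2})-1. \]
This proves the claim.

\emph{Step 2: following the generators.} We show by induction that the non-trivial edges can be oriented, and each $W_v$ given a generating list, so that the entries of the lists are as follows.
\begin{itemize}
\item For each edge pointing to $v$, the list of $v$ has a $W_v$-conjugate of a generator of the edge group.
\item The list of the base vertex has a basis of a conjugate of $F$ in that vertex group.
\item Once the fold of type III has occurred, one list has one extra entry.
\end{itemize}
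This holds at the start. Suppose it holds at a stage with $p$ vertices and $q$ edges. The total number of entries is
\[ (q-m)+N+\big(2-(q-p+1)\big)=N+1+p-m, \]
which is at most $\sum_vb_1(W_v)$ by Step 1. So each $H_1(W_v;\Z)$ is free abelian, with the list of $v$ as a basis. In particular:
\begin{itemize}
\item[$(*)$] No entry is a proper power in $W_v$, and no two entries have conjugates in a common cyclic subgroup of $W_v$.
\end{itemize}
We may conjugate the list of $v$ by any element of $W_v$. Consider the next fold.

In type III, the added element is the extra entry.

In type II with $e$ trivial, orient $e$ towards $w$ and append the added element to the list of $w$. If $e$ is non-trivial, its generator is a proper power in $W_v$. By $(*)$, $e$ points to $w$. Replace the corresponding entry by its root.

In type I with at most one non-trivial edge, keep the orientation and concatenate the lists of $w_1$ and $w_2$. Otherwise let $c_1,c_2$ generate the two edge groups, and let $\bk{c_1,c_2}=\bk{c}$. By $(*)$ the edges do not both point to $v$. So we may assume that $e_2$ points to $w_2$, with entry $c_2$. If $e_1$ points to $w_1$, we may assume its entry is $c_1$; concatenate the lists and replace $c_1,c_2$ by $c$. If $e_1$ points to $v$, then $\bk{c}=\bk{c_1}\leq W_{w_1}$ by $(*)$; concatenate the lists and delete $c_2$. In both cases orient the new edge like $e_1$.

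This completes the induction. At the last stage the list of $\F$ has $N+2$ entries, of which $N$ generate an $\F$-conjugate of $F$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:abelian}}

Remove the vertex of $\F$ from $X$, and call the components of what remains \emph{branches}. A branch is a loop, or an abelian vertex together with its edges. Each branch carries a non-zero homomorphism $G\to\Z$ killing $\F$ and the other branches. Indeed, if the branch closes up a cycle, take the exponent sum of a stable letter. If not, it has a single edge, and its vertex group has rank at least two by (J2). As $\beta(G)\leq2$, there are at most two branches, hence at most three vertices.

By (\ref{eq:count}), $\delta(\F)\leq1$ and $\beta(\F)\leq2$. If $\F$ is freely decomposable modulo $F$ or null, we conclude by Corollary \ref{cor:decomposable} or Lemma \ref{lem:null}. So assume that $\F$ is not null. Then some homomorphism $G\to\Z$ kills $F$ but not $\F$, and there is at most one branch.

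Let $j\geq1$ be the height of $\F$, and let $G$ act on $S_j$ through $\pi_j$. By Lemma \ref{lem:rigid} with $L=R=\F$, some edge group is hyperbolic in $S_j$. All edge groups embed under $\pi_j$, and up to conjugacy they commute, since there is only one branch. By (S2) they are all hyperbolic. In particular none of them meets a conjugate of $F$ non-trivially.

If $\beta(\F)=2$, any other vertex group is cyclic by (\ref{eq:count}). So $X$ is not a tree, by (J2), and Lemma \ref{lem:fold} applies.

If $\beta(\F)=1$, we may assume by Lemma \ref{lem:beta1} that $\F$ is tight. The group $G$ is generated by $\F$, the stable letters, and the elements of the abelian vertex group if there is one. For each such stable letter or element $g$, there are generators $b,b'\in\F$ of edge groups such that $gbg^{-1}$ commutes with $b'$. By Lemma \ref{lem:tight}, $\pi_j(g)\in\F$. Therefore $\F=\pi_j(G)=\bk{F,\pi_j(x),\pi_j(y)}$.\qed

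\section{When there are at least two non-abelian vertex groups}\label{sec:nonabelian}

We prove Proposition \ref{prop:nonabelian}. Lemma \ref{lem:budget}, Corollary \ref{cor:small} and (\ref{eq:count}) show that all vertex groups other than $\F$ and $H$ are abelian, and that
\[ d(H)=2,\qquad \delta(\F)=0,\qquad
\beta(\F)+\big(b_1(H)-2\big)+\sum_Z(\rk Z-1)\leq1, \]
where $Z$ runs over the abelian vertex groups. By Corollary \ref{cor:small} and Lemma \ref{lem:beta1}, $\F$ is $F$ or $F*_{\bk{u}}(\bk{u}\times\Z)$. Also, at most one $Z$ is non-cyclic. It remains to identify $H$ and to count the cyclic vertex groups.

\subsection{The group $H$ is free of rank 2}

Suppose not. Then $b_1(H)=3$, so $\F=F$. Since $b_1(H)\neq d(H)$, the group $H$ is not obtained by adjoining roots to a free group. So it is rigid and not free.

Collapse all edges not incident to $F$, and let $L$ be the vertex group containing $H$. By (\ref{eq:count}), $d(L)=2$ and $b_1(L)\leq3$. Apply the retractions of Proposition \ref{prop:retract} to $L$ in turn. As $L$ is not free, one of them fails to be injective. Let $r:\Gamma_j\to\Gamma_{j-1}$ be the first that fails, and let $\pi$ be the composite of the earlier ones. The group $r\pi(L)$ is non-abelian, so $d$ cannot drop. Hence $b_1$ drops, and $r\pi(L)\cong F_2$.

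The edge groups incident to $L$ are conjugate into $F$, so their images are elliptic in $S_j$. By Lemma \ref{lem:rigid}, $\pi(H)$ lies in a conjugate of $\Gamma_{j-1}$, on which $r$ is injective. So $H$ embeds in $F_2$, a contradiction.

\subsection{Cyclic vertex groups}

No cyclic vertex groups appear in the lists of \cite{Tou}. However, (J2) allows them at vertices of valence at least two, so we check that they cannot produce a fourth vertex.

A cyclic vertex is not adjacent to $\F$. Otherwise the edge between them carries a subgroup $B=\F*_{a=z^m}\bk{z}$ with $m\geq2$, $\delta(B)=0$ and $\beta(B)\leq1$. By Corollary \ref{cor:small} and Lemma \ref{lem:beta1}, $B$ is generated by $F$ and at most one copy of $\Z^2$. The latter is conjugate in $B$ into $\F$, by (J1). But killing $\F$ in $B$ leaves $\Z/m$.

So every cyclic vertex is joined only to $H$, by at least two edges. Suppose there are $k$ such edges in all. Lifting them to the Bass--Serre tree gives a subgroup of $G$ obtained by adjoining $k$ proper roots to $H$. It has $b_1=2$, so it is $F_2$. It maps onto a free product of $k$ non-trivial groups, so $k\leq2$ by Grushko's theorem.

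Now suppose that $X$ has at least four vertices. Then the vertex groups are $\F=F$, $H$, $Z\cong\Z^2$, and a group $\bk{c}$ joined to $H$ by two edges. Collapsing these two edges gives a vertex group
\[ L=\bk{H,c,t\mid p=c^{m},\ q=tc^{m'}t^{-1}},\qquad p,q\in H,\quad m,m'\geq2. \]
By (\ref{eq:count}), $b_1(L)=2$, so $L\cong F_2$. By Lemma \ref{lem:null}, $Z$ is not null, which forces $b_1(X)=1$. So the collapsed graph is a segment with vertex groups $F,L,Z$ in some order. Let $w\in H$ generate the group of the first edge on the path from $L$ to $F$. Let $C\leq Z$ be generated by the edge groups at $Z$.

\emph{Case I: $C$ is not cyclic.} Then $G=F*_{\bk{u}}Z*_{\bk{w}}L$, with $u$ and $w$ independent in $Z$. Let $j$ be least such that $Z$ is conjugate into $\Gamma_j$. Choose a retraction $\pi:\Gamma\to\Gamma_j$ with $\pi(L)$ non-abelian. It is injective on $L$ and on $Z$, and $\pi(Z)$ fixes a small vertex $v$ of $S_j$. As $\psi_j(u)=0$, (S1) gives $\psi_j\pi(w)\neq0$. The stabilizer of $v$ in $L$ centralizes $w$, so it equals $\bk{w}$ by transitivity of commutation in $G$. It meets every edge stabilizer trivially, so it is a free factor of $L$. Then $G$ is freely decomposable modulo $F$, a contradiction.

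\emph{Case II: $C$ is cyclic.} Let $\bar G$ be the quotient of $G$ by the normal closure of $F$. It has two generators, and killing $H$ and $c$ maps it onto $(Z/C)*\bk{t}$. By Grushko's theorem $Z/C\cong\Z$. Since $F_2$ is Hopfian, the map is an isomorphism. So $H$ and $c$ are trivial in $\bar G$.

Choose an epimorphism $\theta:H\to\Z$ killing $w$. It induces a map from $L$ onto
\[ Q=\bk{h,c,t\mid h^{\theta(p)}=c^m,\ h^{\theta(q)}=tc^{m'}t^{-1}}. \]
This extends to a map $G\to Q$ killing $F$: retract $Z$ onto $C$ if $L$ is the middle vertex, and kill $Z$ otherwise. Hence $h=c=1$ in $Q$. But $h$ has infinite order if $\theta(p)$ and $\theta(q)$ are both zero or both non-zero. If exactly one is zero, then $Q$ is a graph of finite cyclic groups in which $c$ has order $m$ or $m'$. This contradiction completes the proof of Proposition \ref{prop:nonabelian}.\qed

\section{Uniform hierarchical depth}\label{sec:depth}

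\begin{proof}[Proof of Proposition \ref{prop:depth}]
Put $G_0=G$. As long as $G_i\neq F$, let $G_{i+1}$ be the vertex group containing $F$ in the generalized JSJ of $G_i$. Apply (\ref{eq:count}), Propositions \ref{prop:abelian} and \ref{prop:nonabelian}, and Corollary \ref{cor:decomposable} inductively. They show that each $G_i$ is generated by $F$ and two elements, that $\delta(G_i)\leq1$, and that all the other vertex groups are free or abelian. So $\uhd_F(G)$ is the number of $i$ with $G_i\neq F$.

The heights of the $G_i$ strictly decrease. This is Lemma \ref{lem:rigid} with all edges collapsed, applied to the Grushko factor of $G_i$ that contains $F$. Put $B_j=G\cap\Gamma_j$. If $G_i$ has height $j\geq1$, then $B_j\neq B_{j-1}$. It therefore suffices to show that there are at most three such $j$.

By Lemma \ref{lem:drop},
\[ 0=\delta(B_0)\leq\delta(B_1)\leq\dots\leq\delta(B_n)\leq1, \]
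and for each such $j$ either $\delta(B_{j-1})<\delta(B_j)$ or $\psi_j(B_j)\neq0$. The first happens at most once. When the second happens, a coordinate of $\psi_j\pi_j$ is a homomorphism $G\to\Z$ that kills $B_{j-1}$ but not $B_j$. For different $j$ these homomorphisms are linearly independent, and they all kill $F$. So the second happens at most $\beta(G)\leq2$ times.
\end{proof}

\end{document}
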